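\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newcommand{\U}{\mathscr U}
\newcommand{\E}{\mathscr E}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathscr F}
\newcommand{\K}{\mathscr K}
\newcommand{\bd}{\mathbb D}
\newcommand{\ez}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avint}{\mathop{\rlap{\kern.25em--}\!\int}\nolimits}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Entropy and Heat Flows of Dirichlet Forms\\ without Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
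\begin{minipage}{12cm}\small
\noindent{\bf Abstract}\quad
Let $\E$ be a regular, strongly local Dirichlet form whose intrinsic distance is complete and induces the topology. On compact doubling spaces with Ricci curvature bounded from below, Koskela and Zhou related the following properties:

(i) the heat flow is the unique gradient flow of the entropy,

(ii) Lipschitz functions are dense and the Newtonian property holds,

(iii) the energy measure is the squared metric gradient.

\noindent We prove their equivalence with neither compactness nor a curvature bound, assuming only uniformly local doubling and Poincar\'e inequalities. Examples show that neither of these two assumptions can simply be dropped. The proof rests on a self-improvement theorem which requires neither of them: if the Wasserstein slope of the entropy is finite wherever the Fisher information is finite, then its square equals the Fisher information everywhere. This finiteness condition survives bi-Lipschitz changes of the distance and bounded changes of the measure.
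\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Jordan, Kinderlehrer and Otto \cite{jko} discovered that the heat flow on $\mathbb R^n$ is the gradient flow of the entropy $\U$ in the Wasserstein space. A Dirichlet form $\E$ on $L^2(X,m)$ carries both a heat flow and an intrinsic distance $d$, so one may ask when the same is true for it. Building on \cite{g10,gko,ags14}, Koskela and Zhou \cite[Theorem 5.2]{kz} gave an answer for compact doubling spaces that satisfy the Lott--Sturm--Villani condition $CD(K,\infty)$. There the heat flow is the gradient flow of $\U$ exactly when the gradient structure of $\E$ agrees with the length structure of $d$, and this in turn amounts to their Newtonian property.

The general results since then either keep a curvature bound or assume what the curvature bound is used to prove. Ambrosio, Gigli and Savar\'e \cite[Theorem 9.3]{ags14} identify the two flows for the Cheeger energy of any $CD(K,\infty)$ space, and in \cite{ags15} they characterize the forms that equal their Cheeger energy. Bakry--\'Emery bounds are treated in \cite{ags15,ksz}. Without curvature, \cite[Theorem 8.5]{ags14} gives the identification if the slope of $\U$ is lower semicontinuous and is an upper gradient. These hypotheses are hard to check, and the identification has been obtained case by case: for Heisenberg groups by Juillet \cite{j14}, for Carnot groups by Ambrosio and Stefani \cite{as}, for certain non-convex domains by Lierl and Sturm \cite{ls} (see also Casteras, Flaim and Monsaingeon \cite{cfm}), and for metric graphs by Erbar, Forkert, Maas and Mugnolo \cite{efmm}. The present paper shows that curvature can be replaced by a mere finiteness condition.

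In Section \ref{s2}, we work on a metric measure space with reflexive Sobolev space and consider the condition

\smallskip
(F) {\it the slope of $\U$ is finite wherever $\U$ and the Fisher information are finite.}
\smallskip

\noindent We show that (F) holds if and only if the squared slope equals the Fisher information everywhere; see Theorem \ref{t2.1}. By \cite[Theorem 7.6]{ags14}, the latter is equivalent to the lower semicontinuity of the slope. No doubling or Poincar\'e inequality is involved.

In Section \ref{s3}, we verify (F) on every complete length space with uniformly local doubling and $(1,2)$-Poincar\'e inequalities; see Theorem \ref{t3.1}. Unlike a curvature bound, (F) is also stable under bi-Lipschitz changes of $d$ and bounded changes of $m$; see Proposition \ref{p3.1}.

In Section \ref{s4}, we turn to Dirichlet forms and compare the following properties:

(i) the heat flow is the unique gradient flow of $\U$ from every initial measure of finite entropy;

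(ii) Lipschitz functions are dense in the domain of $\E$, and the (weak) Newtonian property holds;

(iii) the energy measure of every function is its squared metric gradient;

(iv) the squared slope of $\U$ at $fm$ is $4\E(\sqrt f,\sqrt f)$.

\noindent Assuming only completeness and a volume growth bound, Theorem \ref{t4.1} states that
$$\text{(iii) and (F)}\iff\text{(iv)}\ \Longrightarrow\ \text{(i)}\ \Longrightarrow\ \text{(iii)}\iff\text{(ii)}.$$
Hence all four are equivalent under doubling and Poincar\'e inequalities, and also on any space that is a bi-Lipschitz and bounded perturbation of a $CD(K,\infty)$ space; see Corollary \ref{c4.1}. The equivalence of (ii) and (iii) is a routine variant of results in \cite{kz,ags15}. The new content is the passage from (iii) to (iv) and (i).

In Section \ref{s5}, we show that (ii) and (iii) alone do not imply (i). There is a compact counterexample with a doubling measure, and another one with a $(1,2)$-Poincar\'e inequality; see Propositions \ref{p5.1} and \ref{p5.2}. Thus some hypothesis such as (F) is needed. It is exactly the right one for (iv); we do not claim that it is necessary for (i) by itself.

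We end with some conventions. The letter $C$ stands for a positive constant that may change at each occurrence, $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Averages are written $u_B=\avint_Bu\,dm$, and $\|\cdot\|_p$ is the norm of $L^p(X,m)$. A ball $\lambda B$ has the center of $B$ and $\lambda$ times its radius.

\section{The slope of the entropy: $|\nabla^-\U|^2=I$}\label{s2}

This section shows that finiteness of the slope forces its exact value; see Theorem \ref{t2.1}.

Let $(X,d)$ be a complete separable metric space and $m$ a Borel measure of full support such that, for some $x_0\in X$,
\begin{equation}\label{growth}
m(B(x_0,r))\le Ce^{Cr^2}\qquad\text{for all }r>0.
\end{equation}
Put $V=d(x_0,\cdot)$ and fix $\kappa>0$ so large that $\rho=e^{-\kappa V^2}$ satisfies $\sqrt\rho\in L^1(X)$.

Let $W^{1,2}(X)$ be the Newtonian Sobolev space and $|Du|$ the minimal $2$-weak upper gradient of $u$. We use its locality, the product and chain rules, and the $L^2$-lower semicontinuity of $\int|Du|^2\,dm$; see \cite{hkst,ags14}. Write $\Lip u$ for the pointwise Lipschitz constant, and $\Lip_au(x)$ for the limit as $r\to0$ of the Lipschitz constant of $u$ on $B(x,r)$. By \cite{ags13,acd}, each $u\in W^{1,2}(X)$ admits Lipschitz functions $u_n$ of bounded support with
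\begin{equation}\label{dense}
u_n\to u\quad\text{and}\quad\Lip_au_n\to|Du|\qquad\text{in }L^2(X).
\end{equation}

The {\it Fisher information} of $f\ge0$ is $I(f)=4\int|D\sqrt f|^2\,dm$ if $\sqrt f\in W^{1,2}(X)$, and $\infty$ otherwise. It is convex, $1$-homogeneous and lower semicontinuous in $L^1(X)$ \cite[Lemma 4.10]{ags14}. Set
$$\Phi_0(f)=\int\big(1+V^2+\log(1+f)\big)f\,dm,\qquad\Phi=\Phi_0+I,$$
$$\A=\{f\ge0:\Phi_0(f)<\infty\},\qquad\F=\{f\ge0:\Phi(f)<\infty\}.$$
Then $\Phi$ is convex and $L^1$-lower semicontinuous, and $\Phi(Af)\le A^2\Phi(f)$ for $A\ge1$. Both $\A$ and $\F$ are convex cones, and $\rho\in\F$. For $f\in\A$ the {\it entropy} $\U(f)=\int f\log f\,dm$ converges absolutely, and Jensen's inequality gives
\begin{equation}\label{lower}
\U(f)\ge-\kappa\int V^2f\,dm+\|f\|_1\log(\|f\|_1/\|\rho\|_1).
\end{equation}
The probability densities in $\A$ are precisely the densities of the measures of finite entropy in the Wasserstein space $(\mathscr P_2(X),W_2)$. We identify $f$ with $fm$. The {\it slope} of $\U$ at such a measure is
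$$|\nabla^-\U|(\mu)=\limsup_{\nu\to\mu}\frac{[\U(\mu)-\U(\nu)]_+}{W_2(\mu,\nu)}.$$
By \cite[Theorem 7.4]{ags14}, one always has
\begin{equation}\label{easy}
I(f)\le|\nabla^-\U|^2(f).
\end{equation}

\begin{defn}
We say that $(X,d,m)$ satisfies (F) if $|\nabla^-\U|(f)<\infty$ for every probability density $f\in\F$.
\end{defn}

\begin{thm}\label{t2.1}
Suppose that $W^{1,2}(X)$ is reflexive. Then {\rm(F)} holds if and only if
$$|\nabla^-\U|^2(f)=I(f)\qquad\text{for every probability density }f\in\A.$$
\end{thm}

We study the slope through one step of the minimizing movement scheme. A {\it plan from} $f\in\A$ is a measure $\pi$ on $X\times X$ with first marginal $fm$ and second marginal $gm$ for some $g\in\A$. For $\tau>0$ put $c_\tau(x,y)=d(x,y)^2/2\tau$, and for bounded measurable $w$ put
$$L^\pi_\tau(w)=\int w(x)\big[\log f(x)-\log g(y)-c_\tau(x,y)\big]\,d\pi(x,y).$$
We call $L_\tau^\pi(1)=\U(f)-\U(g)-\int c_\tau\,d\pi$ the {\it gain} of $\pi$, and set
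$$D_\tau(f)=\sup_\pi L^\pi_\tau(1)\ge0,\qquad\sigma(f)=\limsup_{\tau\to0}\frac{2D_\tau(f)}\tau.$$
Both are $1$-homogeneous in $f$. For probability densities, $\sigma(f)=|\nabla^-\U|^2(f)$ by \cite[Lemma 3.1.5]{ags08}. So (F) says that $D_\tau(f)=O(\tau)$ as $\tau\to0$ for each $f\in\F$. By \eqref{lower}, for $\tau\le1/(4\kappa)$,
\begin{equation}\label{crude}
D_\tau(f)\le\U(f)+2\kappa\int V^2f\,dm+\|f\|_1\log(\|\rho\|_1/\|f\|_1).
\end{equation}

Five lemmas precede the proof of Theorem \ref{t2.1}. Part (i) of the first is a form of Gigli's convexity argument \cite{g10}; see also \cite[Lemma 7.7]{ags14}.

\begin{lem}\label{l2.1}
Let $f,F\in\A$.

{\rm(i)} If $\pi$ is a plan from $f$ and $w\ge0$ is bounded, then $L^\pi_\tau(w)\le D_\tau(wf)$. In particular, $D_\tau(f+F)\le D_\tau(f)+D_\tau(F)$.

{\rm(ii)} $D_\tau(f+F)\ge D_\tau(f)-\eta(\|f\|_1,\|F\|_1)$, where
$$\eta(a,b)=(a+b)\log(a+b)-a\log a-b\log b.$$
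\end{lem}

\begin{proof}
(i) The measure $w(x)\pi$ is a plan from $wf$. Its second marginal is $\beta gm$, where $\beta(y)$ is the conditional expectation of $w(x)$ given $y$. Its gain is therefore
$$L^\pi_\tau(w)+\int w(x)\log w(x)\,d\pi-\int\beta(y)\log\beta(y)\,d\pi,$$
which is at least $L^\pi_\tau(w)$ by the conditional Jensen inequality. For subadditivity, apply this to a plan from $f+F$ with the weights $f/(f+F)$ and $F/(f+F)$.

(ii) Add to a plan from $f$ the diagonal plan from $F$. We have $\U(f+F)\ge\U(f)+\U(F)$, while $\U(g+F)\le\U(g)+\U(F)+\eta(\|g\|_1,\|F\|_1)$ by Jensen's inequality.
\end{proof}

The next lemma is a uniform boundedness principle, proved by the classical gliding hump.

\begin{lem}\label{l2.2}
Assume {\rm(F)}, and let $\K\subset\F$ be a convex cone containing $0$. There exist $F_0\in\K$ and $\delta_0>0$ such that
$$D_\tau(F_0+F)\le\tau/\delta_0\qquad\text{whenever }F\in\K,\ \Phi(F)\le\delta_0,\ 0<\tau\le\delta_0.$$
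\end{lem}

\begin{proof}
Suppose not, and put $S_0=0$. Given $S_{k-1}\in\K$ and any $\delta_k>0$, we can find $F_k\in\K$ and $\tau_k\le\delta_k$ such that $\Phi(F_k)\le\delta_k$ and $S_k=S_{k-1}+F_k$ satisfies $D_{\tau_k}(S_k)>\tau_k/\delta_k$. Pick $b_k>0$ with $\eta(\|S_k\|_1,b_k)\le\tau_k$. At each stage we choose $\delta_k\le8^{-k}$ with $\delta_k\le2^{-k}b_j$ for all $j<k$. Then $S=\sum_kF_k$ belongs to $\F$, because
$$\Phi(S)\le\sum_k2^{-k}\Phi(2^kF_k)\le\sum_k2^k\delta_k<\infty.$$
Also $\|S-S_j\|_1\le b_j$. Since $\eta$ is increasing in each variable, Lemma \ref{l2.1}(ii) gives $D_{\tau_j}(S)\ge(8^j-1)\tau_j$. This contradicts (F).
\end{proof}

We draw two consequences. The first says that a part of $f$ on which $\Phi$ is small contributes little to the gain, even if that part depends on $\tau$.

\begin{lem}\label{l2.3}
Assume {\rm(F)}. For $f\in\F$ and $\ez>0$ there is $\delta>0$ with the following property. If $\tau\le\delta$, if $\pi$ is a plan from $f$ with $L^\pi_\tau(1)\ge0$, and if $w\ge0$ is bounded with $\Phi(wf)\le\delta$, then $L^\pi_\tau(w)\le\ez\tau$.
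\end{lem}

\begin{proof}
Apply Lemma \ref{l2.2} to $\K=\{F\in\F:F\le Kf\text{ for some }K\}$, and write $F_0=w_0f$ with $0\le w_0\le K/2$. Then $Kf-F_0\in\F$. Indeed, its square root is obtained from $(\sqrt f,\sqrt{F_0})$ by the map $(u,v)\mapsto\sqrt{Ku^2-v^2}$, which is Lipschitz on the cone $0\le v\le\sqrt{K/2}\,u$. By (F) and Lemma \ref{l2.1}(i), for small $\tau$,
$$L^\pi_\tau(w_0)=KL^\pi_\tau(1)-L^\pi_\tau(K-w_0)\ge-D_\tau(Kf-F_0)\ge-C\tau,$$
with $C$ independent of $\pi$. If $A\ge1$ and $\Phi(wf)\le\delta_0/A^2$, then
$$AL^\pi_\tau(w)=L^\pi_\tau(w_0+Aw)-L^\pi_\tau(w_0)\le D_\tau(F_0+Awf)+C\tau\le(\delta_0^{-1}+C)\tau.$$
It remains to take $A$ large.
\end{proof}

\begin{lem}\label{l2.4}
Assume {\rm(F)}. Let $f$ and $g_\tau$, for small $\tau>0$, be elements of $\A$ of equal mass. Suppose that $f,g_\tau\le M\rho$, that $\|\sqrt f-\sqrt{g_\tau}\|_2^2\le M\tau$, and that some coupling $\pi_\tau$ of $f$ and $g_\tau$ has $\int c_\tau\,d\pi_\tau\le M\tau$. If $\{\zeta_n\}$ is bounded in $L^\infty(X)$ and tends to $0$ in $W^{1,2}(X)$, then
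$$\lim_{n\to\infty}\limsup_{\tau\to0}\frac1\tau\Big|\int\zeta_n(f-g_\tau)\,dm\Big|=0.$$
\end{lem}

\begin{proof}
Write $g=g_\tau$. We first claim that if $F\in\A$ and $F\ge a\rho$ with $a>0$, then
\begin{equation}\label{linear}
\Big|\int(f-g)\log F\,dm\Big|\le\frac MaD_\tau(F)+5M\tau.
\end{equation}
Let $s=a/M$ and $G=F+s(g-f)$. The sum of $s\pi_\tau$ and the diagonal plan from $F-sf\ge0$ is a plan from $F$ to $G$. Hence $\U(F)-\U(G)\le D_\tau(F)+sM\tau$. On the other hand,
$$\U(F)-\U(G)=s\int(f-g)\log F\,dm-\int G\log\frac GF\,dm.$$
Since $(f-g)^2\le4M\rho(\sqrt f-\sqrt g)^2$, the last integral is at most $\int(G-F)^2/F\,dm\le4sM\tau$. This proves one half of \eqref{linear}. Exchanging $f$ and $g$ proves the other.

By treating positive and negative parts separately, we may assume $\zeta_n\ge0$. Apply Lemma \ref{l2.2} to $\K=\{F\in\F:F\le K\rho\text{ for some }K\}$. Choose $a>0$ with $\Phi(a\rho)<\delta_0$ and put $H=F_0+a\rho$. Then $H\lesssim\rho$ and $\int|DH|^2/\rho\,dm<\infty$. Fix $A>0$ and write
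$$He^{A\zeta_n}=F_0+F_n,\qquad F_n=a\rho+H(e^{A\zeta_n}-1).$$
We have $a\rho\le F_n\lesssim\rho$ and
$$|DF_n|\le a|D\rho|+(e^{A\zeta_n}-1)|DH|+AHe^{A\zeta_n}|D\zeta_n|.$$
As $I(F_n)\le\int|DF_n|^2/(a\rho)\,dm$, dominated convergence gives $\limsup_n\Phi(F_n)\le\Phi(a\rho)$. So for large $n$ and $\tau\le\delta_0$, both $D_\tau(He^{A\zeta_n})$ and $D_\tau(H)$ are at most $\tau/\delta_0$. Applying \eqref{linear} to these two functions and subtracting, we get
$$A\Big|\int\zeta_n(f-g_\tau)\,dm\Big|\le2\Big(\frac M{a\delta_0}+5M\Big)\tau.$$
The right side does not depend on $A$, which is arbitrary.
\end{proof}

The last lemma is the familiar optimality condition for one step of the scheme. We include a proof that needs no structure on $X$. Put
$$k(s,t)=s\log(s/t)-s+t\ge(\sqrt s-\sqrt t)^2,\qquad s,t\ge0,$$
with $k(0,t)=t$, and $k(s,0)=\infty$ for $s>0$.

\begin{lem}\label{l2.5}
Let $0\ne f\in\A$ vanish outside a ball $Y$, and let $c=c_\tau$. Among the plans from $f$ concentrated on $Y\times Y$ there is one, $\pi$, of maximal gain $G$. If $gm$ is its second marginal, there are a function $b$, Lipschitz on bounded sets, and an $m$-null set $N$ such that
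\begin{equation}\label{EL}
b(x)\le\log g(y)+c(x,y)\quad\text{for all }x\in X,\ y\in Y\setminus N,
\end{equation}
with equality $\pi$-almost everywhere. Moreover, with $h=e^b$:

{\rm(i)} $h\le g$ almost everywhere on $Y$, and
$$G=\int f(\log f-b)\,dm=\int_Y[k(f,h)+g-h]\,dm;$$

{\rm(ii)} $\int f|Db|^2\,dm\le\tau^{-2}\int d^2\,d\pi$;

{\rm(iii)} if $f\le M$, then $g(y)\le M\exp(-\dist(y,\operatorname{supp}f)^2/2\tau)$ almost everywhere.
\end{lem}

\begin{proof}
Since $m(Y)<\infty$, the second marginals of a maximizing sequence are relatively weakly compact in $L^1(Y)$. The entropy and the optimal transport cost are weakly lower semicontinuous, so $\pi$ exists. Let $\pi'$ be a competitor. Differentiating the gain of $(1-s)\pi+s\pi'$ at $s=0^+$, by monotone convergence, gives
\begin{equation}\label{var}
\int[\log g(y)+c]\,d\pi\le\int[\log g(y)+c]\,d\pi'.
\end{equation}
If $\{y\in Y:g(y)\le e^{-j}\}$ has positive measure, take for $\pi'$ the product of $fm$ and the normalized restriction of $m$ to this set. Then \eqref{var} bounds $j$. So $\log g$ is essentially bounded below on $Y$, and
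$$b(x)=\operatorname*{ess\,inf}_{y\in Y}\,[\log g(y)+c(x,y)]$$
is finite and Lipschitz on bounded sets. Using a countable dense set of points $x$, we obtain \eqref{EL}.

Suppose that equality fails on a set of positive $\pi$-measure. Then for some $\ez>0$ the set $Z=\{\log g(y)+c(x,y)>b(x)+\ez\}$ has positive $\pi$-measure. By separability, there are arbitrarily small balls $E$ centered in $Y$ with $\pi(Z\cap(E\times Y))>0$. If $E$ is small enough, the definition of $b$ at its center yields a set $Y'\subset Y$ with $m(Y')>0$ such that $\log g(y)+c(x,y)<b(x)+\ez$ on $E\times Y'$. Replace the restriction of $\pi$ to $Z\cap(E\times Y)$ by the product of its first marginal and the normalized restriction of $m$ to $Y'$. The resulting plan contradicts \eqref{var}.

Part (i) follows by taking $x=y$ in \eqref{EL} and by integrating the equality. For $\pi$-almost every $(x,y)$ and all $x'$, we have $b(x')-b(x)\le c(x',y)-c(x,y)$. Hence the ascending slope of $b$ at $x$ is at most $d(x,y)/\tau$. The ascending slope of a locally Lipschitz function is an upper gradient, and (ii) follows.

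For (iii), note that $g(y)e^{c(x,y)}=h(x)\le g(x)$ holds $\pi$-almost everywhere. With $E=\{g>M\}$, this gives
$$\int_Eg\,dm=\pi(X\times E)\le\pi(E\times X)\le Mm(E),$$
so $m(E)=0$. Thus $g(y)\le Me^{-c(x,y)}$ $\pi$-almost everywhere, which implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.1}]
The identity clearly implies (F). Conversely, assume (F). By \eqref{easy}, it is enough to prove $\sigma(f)\le I(f)$ for $0\ne f\in\F$. Write $u=\sqrt f$. In Steps 1--3 we assume that $f$ is bounded and has bounded support.

{\it Step 1: almost optimal plans.} Any $g\in\A$ is approximated, in entropy and in transport distance, by its renormalized restrictions to large balls. So for each small $\tau$ we can apply Lemma \ref{l2.5} with a ball $Y\supset\operatorname{supp}f$ so large that
$$G\ge\max\{0,D_\tau(f)-\tau^2\}.$$
The objects $\pi,g,b,h,G$ and $c=c_\tau$ depend on $\tau$. Since $G+\frac12\int c\,d\pi=L^\pi_{2\tau}(1)\le D_{2\tau}(f)\le C\tau$, Lemma \ref{l2.5} gives
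\begin{equation}\label{apriori}
\int c\,d\pi\le C\tau,\qquad\int f|Db|^2\,dm\le C,\qquad\int_Y(\sqrt f-\sqrt h)^2\,dm\le C\tau,
\end{equation}
where $C$ depends only on $f$ and the space. Also
$$\|\sqrt f-\sqrt g\|_2^2\le\int f\log(f/g)\,dm\le G\le C\tau,$$
and $f,g\le C\rho$ by Lemma \ref{l2.5}(iii). Thus Lemma \ref{l2.4} applies to $f$ and $g$.

{\it Step 2: removing the region where $h$ is small.} Fix $\ez\in(0,1/4)$ and let $\Lambda\ge4/\ez$. Take a nonincreasing $C^1$ function $\chi$ with $\chi=1$ on $(-\infty,-2\Lambda]$, $\chi=0$ on $[-\Lambda,\infty)$ and $|\chi'|\le2/\Lambda$. Put $w=\chi(b)^2$. By \eqref{apriori},
$$I(wf)\le8\int w|Du|^2\,dm+C\Lambda^{-2},$$
and $w\to0$ in measure on $\{f>2e^{-\Lambda}\}$ as $\tau\to0$. Since $|Du|=0$ almost everywhere on $\{f=0\}$,
$$\limsup_{\tau\to0}\Phi(wf)\le\int_{\{0<f\le2e^{-\Lambda}\}}\big[(1+V^2+\log(1+f))f+8|Du|^2\big]\,dm+C\Lambda^{-2}.$$
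The right side tends to $0$ as $\Lambda\to\infty$. We have $L^\pi_{\tau/\ez}(1)\ge G\ge0$, so we may use Lemma \ref{l2.3} with $\tau/\ez$ and $\ez^2$ in place of $\tau$ and $\ez$. It allows us to fix $\Lambda$ such that $L^\pi_{\tau/\ez}(w)\le\ez\tau$ for all small $\tau$. As $\log g(y)=b(x)-c$ holds $\pi$-almost everywhere, this reads
\begin{equation}\label{low}
\int wf(\log f-b)\,dm\le\ez\tau-(1-\ez)\int w(x)c\,d\pi.
\end{equation}

Let $B(s)=\int_{-\infty}^s(1-\chi^2)\,dt$. Then $0\le B'\le1$, $0\le B''\le\ez$ and $B'(b)=1-w$. The function $U(r)=rB(\log r)$ vanishes near $0$ and satisfies $0\le U''(r)\le(1+\ez)/r$. Consequently $\varphi=U'(f)$ is a bounded function in $W^{1,2}(X)$, independent of $\tau$, and
\begin{equation}\label{phi}
\int f|D\varphi|^2\,dm\le(1+\ez)^2I(f).
\end{equation}
By the convexity of $B$ and of $U$,
\begin{align*}
\int(1-w)f(\log f-b)\,dm&\le\int f[B(\log f)-B(b)]\,dm\\
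&=\int[U(f)-U(g)]\,dm-\int[B(b(x))-B(b(x)-c)]\,d\pi\\
&\le\int\varphi(f-g)\,dm-\int[B(b(x))-B(b(x)-c)]\,d\pi.
\end{align*}
The last integrand is nonnegative, and it is at least $(1-w(x)-\ez)c$ where $c\le1$. Adding \eqref{low}, we obtain
\begin{equation}\label{key}
G\le\ez\tau+\int\varphi(f-g)\,dm-(1-2\ez)\int_{\{c\le1\}}c\,d\pi.
\end{equation}

{\it Step 3: Lipschitz approximation.} Apply \eqref{dense} to $\varphi$, truncate at height $\|\varphi\|_\infty$, and use reflexivity and Mazur's lemma. This gives uniformly bounded Lipschitz functions $\varphi_n\to\varphi$ in $W^{1,2}(X)$ with
$$\limsup_{n\to\infty}\int f(\Lip_a\varphi_n)^2\,dm\le\int f|D\varphi|^2\,dm.$$
Fix $n$, and let $\ell_\tau(x)$ be the Lipschitz constant of $\varphi_n$ on $B(x,2\sqrt\tau)$. On $\{c\le1\}$,
$$\varphi_n(x)-\varphi_n(y)-(1-2\ez)c\le\ell_\tau(x)d(x,y)-(1-2\ez)\frac{d(x,y)^2}{2\tau}\le\frac{\tau\ell_\tau(x)^2}{2(1-2\ez)}.$$
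On $\{c>1\}$ we have $d\le\sqrt{2\tau}\,c$, so by \eqref{apriori} the integral of $|\varphi_n(x)-\varphi_n(y)|$ over this set is $O(\tau^{3/2})$. Therefore \eqref{key} gives
$$\sigma(f)\le2\ez+\frac1{1-2\ez}\int f(\Lip_a\varphi_n)^2\,dm+2\limsup_{\tau\to0}\frac1\tau\Big|\int(\varphi-\varphi_n)(f-g)\,dm\Big|.$$
Let $n\to\infty$, using Lemma \ref{l2.4} and \eqref{phi}, and then let $\ez\to0$. We get $\sigma(f)\le I(f)$.

{\it Step 4: general $f\in\F$.} For $j\ge1$ put
$$\alpha_j=\min\{1,(u/j-1)_++(V-j)_+\},\qquad w_j=\frac{\alpha_j^2}{\alpha_j^2+(1-\alpha_j)^2}.$$
Both $\sqrt{w_j}$ and $\sqrt{1-w_j}$ are fixed Lipschitz functions of $\alpha_j$, and
$$u|D\alpha_j|\le2|Du|1_{\{u>j\}}+u1_{\{V>j\}}.$$
Hence $\Phi(w_jf)\to0$ and $I((1-w_j)f)\to I(f)$. Moreover, $(1-w_j)f$ is bounded and has bounded support. Choose plans $\pi$ from $f$ with gain at least $\max\{0,D_\tau(f)-\tau^2\}$. Given $\ez>0$, Lemmas \ref{l2.3} and \ref{l2.1}(i) give, for large $j$ and small $\tau$,
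$$D_\tau(f)-\tau^2\le L^\pi_\tau(w_j)+L^\pi_\tau(1-w_j)\le\ez\tau+D_\tau((1-w_j)f).$$
By Step 3, $\sigma(f)\le2\ez+I((1-w_j)f)$. Letting $j\to\infty$ and $\ez\to0$ completes the proof.
\end{proof}

\section{Doubling, Poincar\'e inequalities and $|\nabla^-\U|<\infty$}\label{s3}

Thanks to Theorem \ref{t2.1}, estimates with non-sharp constants are now sufficient. We give two such estimates; see Theorem \ref{t3.1} and Proposition \ref{p3.1}. Reflexivity is not needed for them.

We say that $(X,d,m)$ satisfies (PI) if there are $R>0$ and $C_0,\lambda\ge1$ such that, for every ball $B$ of radius $r\le R$ and every Lipschitz function $u$,
$$0<m(2B)\le C_0m(B)<\infty,\qquad\avint_B|u-u_B|\,dm\le C_0r\Big(\avint_{\lambda B}(\Lip u)^2\,dm\Big)^{1/2}.$$
On a length space, the first condition implies
\begin{equation}\label{exp}
m(B(x,jr))\le C^jm(B(x,r))\qquad\text{for all }j\ge1,\ r\le R/2,
\end{equation}
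and hence \eqref{growth}. Indeed, $B(x,(j+1)r)$ is covered by the balls $B(z,3r)$, where $z$ runs over a maximal $r$-separated subset of $B(x,(j-\frac12)r)$, and the balls $B(z,r/2)$ are disjoint subsets of $B(x,jr)$.

\begin{thm}\label{t3.1}
Let $(X,d)$ be a complete separable length space, and suppose that $(X,d,m)$ satisfies {\rm(PI)}. There are $C,\tau_0>0$ such that
$$D_\tau(f)\le C\tau I(f)\qquad\text{for all }f\in\F,\ \tau\le\tau_0.$$
In particular, {\rm(F)} holds.
\end{thm}

The proof uses the easy half of a duality formula for $D_\tau$.

\begin{lem}\label{l3.1}
Let $\pi$ be a plan from $f\in\A$. If $h,H\ge0$ are integrable and $h(x)e^{-c_\tau(x,y)}\le H(y)$ for $\pi$-almost every $(x,y)$, then
$$L^\pi_\tau(1)\le\int[k(f,h)+H-h]\,dm.$$
\end{lem}

\begin{proof}
We may assume that $k(f,h)$ is integrable. Then
$$\log f(x)-\log g(y)-c_\tau(x,y)\le\log\frac{f(x)}{h(x)}+\frac{H(y)}{g(y)}-1$$
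holds $\pi$-almost everywhere. Integrate this inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
Let $u=\sqrt f$ and let $r=\sqrt\tau$ be small compared with $R/\lambda$. We take for $\sqrt h$ a discrete convolution of $u$ at scale $r$. Choose a maximal $r$-separated set $\{x_i\}$, put $B_i=B(x_i,r)$, and let $\{\psi_i\}$ be a partition of unity by nonnegative $C/r$-Lipschitz functions vanishing outside $2B_i$. Set
$$a_i^2=\avint_{2B_i}u^2\,dm,\qquad G_i^2=\avint_{25\lambda B_i}|Du|^2\,dm,\qquad\omega=\sum_ia_i\psi_i,\qquad h=\omega^2.$$
By bounded overlap, $h\in L^1(X)$ and $\sum_iG_i^2m(B_i)\lesssim I(f)$.

By \eqref{dense}, the Poincar\'e inequality holds for $u$ with $|Du|$ in place of $\Lip u$. It self-improves to a Sobolev--Poincar\'e inequality \cite[Theorem 5.1]{hk} (see \cite{bb} for local hypotheses): for some $q>2$,
$$\Big(\avint_{5B_i}|u-u_{5B_i}|^q\,dm\Big)^{1/q}\lesssim rG_i.$$
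If $2B_j$ meets $B_i$, then $2B_j\subset5B_i$ and $|a_j-u_{5B_i}|^2\le\avint_{2B_j}|u-u_{5B_i}|^2\,dm$. Hence
\begin{equation}\label{sp}
\Big(\avint_{2B_i}|u-a_i|^q\,dm\Big)^{1/q}\lesssim rG_i,\qquad|a_j-a_i|\lesssim rG_i.
\end{equation}

We first estimate $k(f,h)$. Put $p=2-4/q>0$. Since $k(s^2,1)\lesssim(s-1)^2(1+s^p)$ for $s\ge0$, H\"older's inequality and $\avint_{2B_i}(u/a_i)^2\,dm=1$ give
$$\avint_{2B_i}k(f,a_i^2)\,dm\lesssim\Big(\avint_{2B_i}|u-a_i|^q\,dm\Big)^{2/q}\lesssim\tau G_i^2.$$
This also holds when $a_i=0$, because then $f=0$ on $2B_i$. The function $t\mapsto k(f,t^2)$ is convex on $[0,\infty)$, and so
\begin{equation}\label{kl}
\int k(f,h)\,dm\le\sum_i\int\psi_ik(f,a_i^2)\,dm\lesssim\tau I(f).
\end{equation}

Next let $H(y)=\sup_xh(x)e^{-c_\tau(x,y)}\ge h(y)$. Fix $x\ne y$, and write $d=d(x,y)$ and $c=c_\tau(x,y)$. By \eqref{sp}, $\omega=a_i+\sum_j(a_j-a_i)\psi_j$ is $CG_i$-Lipschitz on $B_i$. Joining $x$ to $y$ by a curve of length at most $2d$, we find
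$$|\omega(x)-\omega(y)|\lesssim d\max\{G_i:d(x_i,y)\le2d+r\}.$$
From $(s+t)^2\le e^cs^2+t^2/(1-e^{-c})$ we get
$$h(x)e^{-c}-h(y)\le\frac{(\omega(x)-\omega(y))^2}{e^c-1},\qquad\text{while}\qquad\frac{d^2}{e^c-1}\le2\tau e^{-c/2}.$$
If $d(x_i,y)\le2d+r$, then $d(x_i,y)^2\le16\tau c+2\tau$. Altogether,
$$H(y)-h(y)\lesssim\tau\sum_iG_i^2e^{-d(x_i,y)^2/32\tau}.$$
By \eqref{exp}, the integral of the $i$-th exponential is at most $Cm(B_i)$. Hence $\int(H-h)\,dm\lesssim\tau I(f)$. Together with \eqref{kl} and Lemma \ref{l3.1}, this proves the theorem.
\end{proof}

\begin{prop}\label{p3.1}
Suppose that $(X,d,m)$ satisfies {\rm(F)}. Let $d'$ be a distance bi-Lipschitz equivalent to $d$, and let $m'=e^\psi m$ with $\psi$ bounded and measurable. Then $(X,d',m')$ satisfies {\rm(F)}.
\end{prop}

\begin{proof}
The classes $\A$ and $\F$ do not change. Denote by $D'_\tau$ the new functional. If only the distance changes and $d\le Ld'$, then $D'_\tau\le D_{L^2\tau}$. So we may assume $d'=d$.

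Let $f\in\A$ have bounded support. Take $Y,g,h$ as in Lemma \ref{l2.5} for the measure $m$, and apply Lemma \ref{l3.1} for $m'$ with the functions $h1_Y$ and $g$. Every plan from $fm'$ concentrated on $Y\times Y$ has gain at most
$$\int_Y[k(f,h)+g-h]\,dm'\le e^{\|\psi\|_\infty}D_\tau(f),$$
because the integrand is nonnegative. Letting $Y$ exhaust $X$ gives $D'_\tau(f)\le e^{\|\psi\|_\infty}D_\tau(f)$. For general $f\in\A$, put $f_j=f1_{B(x_0,j)}$. By Lemma \ref{l2.1},
$$D'_\tau(f)\le e^{\|\psi\|_\infty}\big[D_\tau(f)+\eta(\|f_j\|_1,\|f-f_j\|_1)\big]+D'_\tau(f-f_j).$$
For fixed $\tau\le1/(4\kappa)$, the terms involving $j$ tend to $0$ by \eqref{crude}. So the same bound holds for $f$.
\end{proof}

\begin{rem}
A complete, globally doubling space with a $(1,2)$-Poincar\'e inequality is bi-Lipschitz equivalent to a length space, and its Sobolev space is reflexive \cite{c99,hkst}. So $|\nabla^-\U|^2=I$ on every such space, whether or not its Cheeger energy is quadratic. This includes Carnot groups, which the introduction of \cite{ags14} names among the spaces where lower semicontinuity of the slope was not available.
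\end{rem}

\section{Dirichlet forms: the heat flow as a gradient flow}\label{s4}

We now apply the previous two sections to Dirichlet forms; see Theorem \ref{t4.1} and Corollary \ref{c4.1}.

As in \cite{kz}, let $X$ be a locally compact, connected and separable Hausdorff space, and $m$ a Radon measure of full support. Let $\E$ be a regular, strongly local Dirichlet form on $L^2(X,m)$ with domain $\bd$, energy measure $\Gamma$ and heat semigroup $T_t$. We write $\E(u)=\E(u,u)$ and $\Gamma(u)=\Gamma(u,u)$, and put $\E(u)=\infty$ for $u\notin\bd$. We assume that the intrinsic distance
$$d(x,y)=\sup\{u(x)-u(y):u\in\bd_{\rm loc}\cap\mathscr C(X),\ \Gamma(u)\le m\}$$
induces the topology of $X$, that it is complete, and that \eqref{growth} holds. The last two conditions are automatic if $X$ is compact. Then $(X,d)$ is a length space (see \cite[Section 2]{kz}), so its closed balls are compact.

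It is known that
\begin{equation}\label{dom}
W^{1,2}(X)\subset\bd\quad\text{and}\quad\Gamma(u)\le|Du|^2m\quad\text{for }u\in W^{1,2}(X);
\end{equation}
see \cite[Section 3]{ags15}. Indeed, $1$-Lipschitz functions belong to $\bd_{\rm loc}$ and satisfy $\Gamma(u)\le m$ by \cite{flw}. Locality then gives $\Gamma(u)\le(\Lip_au)^2m$ for Lipschitz $u$, and \eqref{dom} follows from \eqref{dense} and lower semicontinuity.

The {\it Newtonian property} of \cite{kz} asks that, for every Lipschitz $u$, some Borel representative of $(d\Gamma(u)/dm)^{1/2}$ be an upper gradient of $u$. We speak of the {\it weak Newtonian property} if it is only required to be a $2$-weak upper gradient. Under (PI), Cheeger's theorem \cite{c99} gives $|Du|=\Lip u$ almost everywhere for Lipschitz $u$. In that case both properties are equivalent, by \eqref{dom}, to $\Gamma(u)=(\Lip u)^2m$ for all Lipschitz $u$.

\begin{defn}
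A locally absolutely continuous curve $\{\mu_t\}_{t\ge0}$ in $\mathscr P_2(X)$, with metric derivative $|\dot\mu_t|$, is a {\it gradient flow} of $\U$ if each $\mu_t$ has finite entropy and, for all $0\le s<t$,
\begin{equation}\label{EDE}
\U(\mu_s)=\U(\mu_t)+\frac12\int_s^t\big(|\dot\mu_r|^2+|\nabla^-\U|^2(\mu_r)\big)\,dr.
\end{equation}
\end{defn}

\begin{thm}\label{t4.1}
Consider the following statements.

{\rm(i)} For every probability density $f\in\A$, the curve $\{(T_tf)m\}_{t\ge0}$ is the unique gradient flow of $\U$ starting from $fm$.

{\rm(ii)} Compactly supported Lipschitz functions are dense in $\bd$, and the weak Newtonian property holds.

{\rm(iii)} $\bd=W^{1,2}(X)$, and $\Gamma(u)=|Du|^2m$ for all $u\in\bd$.

{\rm(iv)} $|\nabla^-\U|^2(f)=4\E(\sqrt f)$ for every probability density $f\in\A$.

\noindent Then {\rm(iv)} implies {\rm(i)}, {\rm(i)} implies {\rm(iii)}, and {\rm(iii)} is equivalent to {\rm(ii)}. Moreover, {\rm(iv)} holds if and only if both {\rm(iii)} and {\rm(F)} hold.
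\end{thm}

We need a chain inequality, which replaces the upper gradient hypothesis of \cite[Theorem 8.5]{ags14}. In \cite{as,cfm}, chain rules for the entropy are obtained by regularizing in both space and time. Once the slope is known, averaging in time is enough.

\begin{lem}\label{l4.1}
Suppose that $|\nabla^-\U|^2=I$ on the probability densities in $\A$. Let $\{\mu_r=f_rm\}_{r\in[0,T]}$ be an absolutely continuous curve in $\mathscr P_2(X)$ with $\sup_r\U(f_r)<\infty$, and suppose that $Q(r)=|\dot\mu_r|^2+I(f_r)$ is integrable. Then, for $0\le s<t<T$,
$$\U(f_s)\le\liminf_{\ez\to0}\avint_t^{t+\ez}\U(f_r)\,dr+\frac12\int_s^tQ(r)\,dr.$$
\end{lem}

\begin{proof}
The second moments are bounded, so $\sup_r\Phi_0(f_r)<\infty$. By Jensen's inequality, $F=\avint_0^Tf_r\,dr$ belongs to $\F$. For $0<\ez<T-t$, $0<\delta<1$ and $r\in[s,t]$, put
$$G_r=(1-\delta)\avint_r^{r+\ez}f_z\,dz+\delta F.$$
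Then $\delta F\le G_r\le(1+T/\ez)F$. Hence, for $r<r'$,
$$|\U(G_r)-\U(G_{r'})|\le\frac1\ez\int_r^{r'}\!\!\int(C_{\ez,\delta}+|\log F|)(f_z+f_{z+\ez})\,dm\,dz.$$
Since $\int_0^T\!\int|\log F|f_z\,dm\,dz=T\int F|\log F|\,dm<\infty$, the function $r\mapsto\U(G_r)$ is absolutely continuous.

Let $v(r)=\avint_r^{r+\ez}|\dot\mu_z|^2\,dz$, which is continuous. The convexity of $W_2^2$ gives $W_2^2(G_r,G_{r'})\le(r'-r)\int_r^{r'}v\,dz$. By the definition of the slope and the convexity of $I$, for almost every $r$,
$$-\frac d{dr}\U(G_r)\le\sqrt{I(G_r)v(r)}\le\frac12\avint_r^{r+\ez}Q(z)\,dz+\frac\delta2I(F).$$
Integrating, and using the convexity of $\U$, we obtain
$$\U(G_s)\le(1-\delta)\avint_t^{t+\ez}\U(f_r)\,dr+\frac12\int_s^{t+\ez}Q(z)\,dz+\delta\big(\U(F)+TI(F)\big).$$
Let $\delta\to0$ and then $\ez\to0$. We conclude by the lower semicontinuity of $\U$ in $\mathscr P_2(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
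By \eqref{dom} and lower semicontinuity, (iii) holds as soon as
\begin{equation}\label{rev}
u\in W^{1,2}(X)\quad\text{and}\quad\int|Du|^2\,dm\le\E(u)
\end{equation}
for all $u$ in a dense subset of $\bd$. By regularity and $\E(u)=\E(u_+)+\E(u_-)$, it also suffices to check \eqref{rev} for nonnegative, continuous, compactly supported $u\in\bd$.

{\it{\rm(ii)} is equivalent to {\rm(iii)}.} The weak Newtonian property gives \eqref{rev} for compactly supported Lipschitz $u$, so (ii) implies (iii). If (iii) holds, then the weak Newtonian property is clear and $W^{1,2}(X)$ is a Hilbert space. The density then follows from \eqref{dense} and Mazur's lemma.

{\it{\rm(iv)} is equivalent to {\rm(iii)} together with {\rm(F)}.} If (iv) holds, then \eqref{easy} with $f=u^2/\|u\|_2^2$ gives \eqref{rev}, and \eqref{dom} gives (F). Conversely, under (iii) the space $W^{1,2}(X)$ is reflexive and $I(f)=4\E(\sqrt f)$, so Theorem \ref{t2.1} applies.

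{\it{\rm(i)} implies {\rm(iii)}.} Let $f\in\bd$ be a continuous, compactly supported probability density, and put $f_t=T_tf$ and $\mu_t=f_tm$. By \eqref{EDE} and the definition of the slope, for almost every $t$,
$$\tfrac12|\dot\mu_t|^2+\tfrac12|\nabla^-\U|^2(\mu_t)=-\tfrac d{dt}\U(\mu_t)\le|\dot\mu_t|\,|\nabla^-\U|(\mu_t).$$
Thus $-\frac d{dt}\U(\mu_t)=|\nabla^-\U|^2(\mu_t)\ge I(f_t)$, and in particular $\sqrt{f_t}\in W^{1,2}(X)$ for almost every $t$. For $U_\delta(r)=(r+\delta)\log(1+r/\delta)-r$, the heat equation gives
$$-\frac d{dt}\int U_\delta(f_t)\,dm=\int\frac{d\Gamma(f_t)}{f_t+\delta}\le4\E(\sqrt{f_t}).$$
Since $\|f_t\|_1=1$, we have $\int U_\delta(f_t)\,dm+1+\log\delta\to\U(f_t)$ as $\delta\to0$. Therefore
$$\int_0^1I(f_t)\,dt\le\U(f)-\U(f_1)\le4\int_0^1\E(\sqrt{f_t})\,dt.$$
In view of \eqref{dom}, $\Gamma(\sqrt{f_t})=|D\sqrt{f_t}|^2m$ for almost every $t\in(0,1)$. As $f_t$ is bounded, the chain rule gives $\int|Df_t|^2\,dm=\E(f_t)\le\E(f)$ for these $t$. Letting $t\to0$ proves \eqref{rev} for $f$.

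{\it{\rm(iv)} implies {\rm(i)}.} Now $|\nabla^-\U|^2=I$, and $T_t$ is the $L^2$ gradient flow of the Cheeger energy. Put $f_t=T_tf$ and $\mu_t=f_tm$. For bounded probability densities $f\in\A$, the following is proved in \cite[Theorem 4.20, Proposition 4.22 and Lemma 6.1]{ags14}. The mass is preserved; on bounded time intervals the second moments are bounded in terms of $\Phi_0(f)$; the entropy decreases at the rate $I(f_t)$; and $|\dot\mu_t|^2\le I(f_t)$ almost everywhere. Consequently,
\begin{equation}\label{EDI}
\U(\mu_t)+\frac12\int_0^t\big(|\dot\mu_r|^2+I(f_r)\big)\,dr\le\U(\mu_0).
\end{equation}
For general $f$, apply this to $\min\{f,n\}/\|\min\{f,n\}\|_1$. By monotone convergence, the corresponding flows converge to $f_t$ in $L^1(X)$ and in $W_2$, and the initial entropies converge. So \eqref{EDI} persists by lower semicontinuity. The semigroup property gives it on every interval $[s,t]$. In particular $\U(\mu_t)$ is nonincreasing, and Lemma \ref{l4.1} supplies the reverse inequality. Thus the heat flow satisfies \eqref{EDE}.

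For uniqueness we use Gigli's averaging argument \cite{g10}. Let $\mu^1_t$ and $\mu^2_t$ satisfy \eqref{EDI} with the same initial measure, and put $\bar\mu_t=\frac12(\mu^1_t+\mu^2_t)$. Both $I$ and the squared metric derivative are convex. So Lemma \ref{l4.1} for $\bar\mu$ and \eqref{EDI} give, at every Lebesgue point $t$ of $\U(\bar\mu_t)$,
$$\U(\mu_0)\le\U(\bar\mu_t)+\U(\mu_0)-\tfrac12\U(\mu^1_t)-\tfrac12\U(\mu_t^2).$$
The strict convexity of $\U$ forces $\mu^1_t=\mu^2_t$ for almost every $t$, and hence for all $t$.
\end{proof}

\begin{cor}\label{c4.1}
The statements {\rm(i)--(iv)} of Theorem \ref{t4.1} are equivalent in each of the following cases:

{\rm(a)} $(X,d,m)$ satisfies {\rm(PI)};

{\rm(b)} $(X,d,m)$ arises from a $CD(K,\infty)$ space by a bi-Lipschitz change of the distance and a change of the measure by a density bounded away from $0$ and $\infty$.
\end{cor}

\begin{proof}
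In case (a), (F) holds by Theorem \ref{t3.1}. In case (b), it holds on the $CD(K,\infty)$ space by \cite[Theorem 9.3]{ags14}, and Proposition \ref{p3.1} applies.
\end{proof}

\begin{rem}
The Sierpinski gasket with the Kusuoka measure satisfies (PI) and (iii) by \cite[Section 4]{kz}. So its heat flow is the unique gradient flow of the entropy.
\end{rem}

\begin{rem}
The density of Lipschitz functions enters \cite{kz} through Theorem 2.2(i) there, and it cannot be omitted from (ii). Let $X=[0,1]$ with Lebesgue measure, let $s(x)$ be $x$ plus the Cantor function, and let $\E(u)=\int(du/ds)^2\,ds$ on the functions absolutely continuous with respect to $ds$ for which this is finite. Then $d$ is the Euclidean distance and $\Gamma(u)=(u')^2dx$ for Lipschitz $u$. But $\Gamma(s)=ds$ is not absolutely continuous with respect to $m$, so (iii) and (i) fail.
\end{rem}

\section{Dirichlet forms whose heat flow is not a gradient flow}\label{s5}

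Here we show that neither half of (PI) suffices in Corollary \ref{c4.1}(a). Both examples are one-dimensional, and $\E$ is the closure of $\int(u')^2\,dm$ on Lipschitz functions, the integral being taken along the edges. The weights are locally bounded away from $0$ on the open edges, so the form is closable. It is regular, strongly local and conservative, and $\Gamma(u)$ is the measure $(u')^2m$ on the open edges. Hence $d$ is the usual length distance. For Lipschitz $u$, the function equal to $\Lip u$ on the open edges and to $0$ at the vertices is an upper gradient representing $(d\Gamma(u)/dm)^{1/2}$. Thus the Newtonian property holds, and so do (ii) and (iii).

\begin{prop}\label{p5.1}
Let $X=[0,1]$ and $dm=(x^6+\sin^2(\pi\log_2x))\,dx$. Then $m$ is doubling, and there is a bounded probability density $f$ with $|\nabla^-\U|(T_tf)=\infty$ for every $t>0$. In particular, {\rm(i)} fails.
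\end{prop}

\begin{proof}
Let $P=\{2^{-j}:j\ge0\}$. The weight is comparable to $x^6+(\dist(x,P)/x)^2$. Hence
$$m(B(x,r))\sim r\big[x^6+x^{-2}(\dist(x,P)+r)^2\big]\quad\text{for }r\le x/4,$$
and $m(B(x,r))\sim r$ for $x/4\le r\le1$. So $m$ is doubling.

Fix $t>0$. For large $j$ write $p=2^{-j}$ and $J=J_j=[p/2,p]$, so that $m(J)\sim p$. Let $\psi=\min\{1,p^{-4}\dist(\cdot,X\setminus J)\}$. The weight is $O(p^6)$ where $0<\psi<1$. Thus $\E(\psi)\lesssim p^2$ and $\|\psi-1_J\|_2^2\lesssim p^{10}$. By the Markov property and the spectral theorem,
$$\|1_J-T_t1_J\|_1\le2\langle1_J,1_J-T_t1_J\rangle\le4t\E(\psi)+4\|\psi-1_J\|_2^2\lesssim(1+t)p^2.$$
Let $f=a\sum_{j\text{ even}}1_{J_j}$, with $a$ chosen so that $\|f\|_1=1$. By the symmetry of $T_t$, the averages of $T_tf$ and $f$ over $J_j$ differ by $O((1+t)p)$.

Let $g_j$ be obtained from $T_tf$ by replacing it on $J_j\cup J_{j+1}$ with its average there. We have $0\le T_tf\le a$, and $(r\log r)''\ge1/a$ on $(0,a]$. So for large $j$,
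$$\U(T_tf)-\U(g_j)\ge\frac1{2a}\|T_tf-g_j\|_2^2\gtrsim p,\qquad W_2(T_tf,g_j)\lesssim p^{3/2}.$$
Letting $j\to\infty$ shows that the slope is infinite.
\end{proof}

For the second example, let $r_j=2^{-j}$ for $j\ge1$. Form the compact star $X$ by attaching edges $e_j=(0,r_j]$ to a common vertex $o$. Let $m$ be the unit mass at $o$ plus the measures $w_j(s)\,ds$ on $e_j$, where
$$w_j(s)=(s+r_j^3)^2/r_j.$$
Then $m(e_j)\sim r_j^2$.

\begin{prop}\label{p5.2}
On this space, for every ball $B$ of radius $r$ and every $u\in\bd$,
$$\avint_B|u-u_B|\,dm\le Cr\Big(\frac{\Gamma(u)(B)}{m(B)}\Big)^{1/2}.$$
However, there is a probability density $f\in\A$ with $|\nabla^-\U|(T_tf)=\infty$ for every $t>0$. In particular, {\rm(i)} fails.
\end{prop}

\begin{proof}
If $o\notin B$, then $B$ is an interval of length at most $2r$ in one edge. Let $z$ be its outer endpoint. Since the weight is increasing, the Cauchy--Schwarz inequality gives $\int_B|u-u(z)|^2\,dm\le4r^2\Gamma(u)(B)$.

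If $o\in B$, then $m(B)\sim1$, and $B\cap e_j$ is an initial segment of length $s_j\le\min\{2r,r_j\}$. Since $\int_0^{r_j}ds/w_j\le r_j^{-2}$,
$$\int_B|u-u(o)|\,dm\le\sum_j\frac{m(B\cap e_j)}{r_j}\,\Gamma(u)(B\cap e_j)^{1/2}.$$
Here $m(B\cap e_j)/r_j\le2s_j^3r_j^{-2}+2s_jr_j^4$ and $s_j^3r_j^{-2}\le\min\{r_j,8r^3r_j^{-2}\}$. So these coefficients have $\ell^2$-norm $O(r)$, and the Poincar\'e inequality follows.

Let $f=a\sum_jr_j^{-1}1_{e_j}$ with $\|f\|_1=1$. Then $f\in\A$, because $\sum_jjr_j<\infty$. Let $\psi_j=\min\{1,s/r_j^3\}$ on $e_j$ and $\psi_j=0$ elsewhere. We have $\E(\psi_j)\le4r_j^2$ and $\|\psi_j\|_2^2\sim r_j^2$. Fix $t>0$. By the spectral theorem and Jensen's inequality,
$$\beta_j:=\int_{e_j}T_tf\,dm\ge\frac a{r_j}\langle T_t\psi_j,\psi_j\rangle\ge\frac a{r_j}\|\psi_j\|_2^2\,e^{-t\E(\psi_j)/\|\psi_j\|_2^2}\gtrsim e^{-Ct}r_j.$$
Let $g_j$ be obtained from $T_tf$ by moving all the mass on $e_j$ to $o$. The density at $o$ stays at most $1$. Hence, for large $j$,
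$$\U(T_tf)-\U(g_j)\ge\beta_j\log\frac{\beta_j}{m(e_j)}-\beta_j\ge\beta_j,\qquad W_2(T_tf,g_j)\le r_j\sqrt{\beta_j}.$$
Since $\sqrt{\beta_j}/r_j\to\infty$, the slope is infinite.
\end{proof}

\end{document}
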